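# A short proof of Elduque's description of the Bouarroudj–Leites superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elduque identified the Lie superalgebra $\mathrm{Bj}(1;N|7)$ of characteristic 3 with a Tits-type construction from $\mathfrak{psl}_3$ and one of Shestakov's alternative superalgebras. His proof uses the computer-assisted description of every graded component of $\mathrm{Bj}(1;N|7)$. We replace that description by one estimate: the centralizer of the lowest component has dimension at most $1+7+7+1$. The resulting proof starts from the definitions and works over every field of characteristic 3.

## 1. The theorem

Throughout, $k$ is a field of characteristic 3, $N\ge1$, and $q=3^N$. Let $\Gamma=\mathcal O(1;N)$ be the divided power algebra, with basis $t^{(r)}$ ($0\le r<q$) and product $t^{(r)}t^{(s)}=\binom{r+s}{r}t^{(r+s)}$. Put $t=t^{(1)}$. A prime denotes the derivation $t^{(r)}\mapsto t^{(r-1)}$, $1\mapsto0$.

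Let $\mathfrak s=\mathfrak{psl}_3(k)$, with its nondegenerate invariant symmetric form $(x,y)=-\operatorname{tr}(xy)$. Fix an orthogonal basis $e_1,\dots,e_7$ of $\mathfrak s$.

**The Tits model.** Shestakov's superalgebra [S] is $B=\Gamma\oplus\Gamma u$, with even part the algebra $\Gamma$ and
$$a(bu)=(au)b=(ab)u,\qquad (au)(bu)=\{a,b\}:=ab'-a'b\qquad(a,b\in\Gamma).$$
It is supercommutative. For $a,b\in B$, let $l_a$ be left multiplication by $a$ and let $d_{a,b}=[l_a,l_b]$ be the supercommutator. Let $\mathfrak d$ be the span of the $d_{a,b}$. Set $\mathfrak g=(\mathfrak s\otimes B)\oplus\mathfrak d$, with the super skew-symmetric bracket given by the supercommutator on $\mathfrak d$ and by
$$[d,x\otimes a]=x\otimes d(a),\qquad [x\otimes a,y\otimes b]=[x,y]\otimes ab+(x,y)\,d_{a,b}.\tag{1}$$

**The prolongation.** Write $\bar x$ for the odd element of the Grassmann algebra $\Lambda(\mathfrak s)$ corresponding to $x\in\mathfrak s$. Put $\xi_i=\bar e_i$, $\partial_i=\partial/\partial\xi_i$ and $E=\sum\xi_i\partial_i$. In terms of generating functions, the contact Lie superalgebra $\mathfrak k=\mathfrak k(1;N|7)$ is $\Gamma\otimes\Lambda(\mathfrak s)$ with
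$$[f,g]=(2f-Ef)\,g'-f'\,(2g-Eg)+(-1)^{|f|}\sum_i(e_i,e_i)\,\partial_if\,\partial_ig .$$
It has dimension $2^7q$ and is graded by $\deg t^{(r)}\xi_{i_1}\cdots\xi_{i_s}=2r+s-2$. Denote the constant function 1 by $z$. The negative part $\mathfrak m$ of $\mathfrak k$ is given by
$$\mathfrak m_{-2}=kz,\qquad \mathfrak m_{-1}=\{\bar x:x\in\mathfrak s\},\qquad [\bar x,\bar y]=-(x,y)z .$$

The Bouarroudj–Leites superalgebra $P=\mathrm{Bj}(1;N|7)=\bigoplus_{i\ge-2}P_i$ is defined as follows ([BL, §§2.4, 4.1], [E, §4]):

- $P_i=\mathfrak m_i$ for $i<0$;
- $P_0$ consists of the elements of $\mathfrak k_0$ acting on $\mathfrak m_{-1}\cong\mathfrak s$ as $\operatorname{ad}x+\lambda\,\mathrm{id}$, with $x\in\mathfrak s$ and $\lambda\in k$;
- $P_i=\{X\in\mathfrak k_i:[X,\mathfrak m_{-1}]\subseteq P_{i-1}\}$ for $i>0$.

The additional condition $[X,z]\in P_{i-2}$ in [E] is automatic, since $z\in[\mathfrak m_{-1},\mathfrak m_{-1}]$. Prolonging in the untruncated contact superalgebra and then intersecting with $\mathfrak k$ gives the same space.

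**Theorem 1.** *$B$ is a simple alternative superalgebra, $\mathfrak g$ is a simple Lie superalgebra of dimension $16\cdot3^N$, and $\mathfrak g\cong\mathrm{Bj}(1;N|7)$.*

### Previous work

Bouarroudj and Leites [BL] discovered $P$ using the computer package SuperLie. They list generating functions for $N=1,2,3$ and state the dimension and module structure of each $P_i$ for general $N$. This description is restated in [BKLS].

Theorem 1, for algebraically closed $k$, is due to Elduque [E, Theorem 4.1], and his is the only proof I know of. He obtains $\mathfrak g$ from his coordinatization theorem and Shestakov's results, and embeds it in a universal graded algebra. He then compares it with the description in [BL] degree by degree, using module structures in the top two degrees.

### What is new

The new step is Lemma 4, which proves $\dim P\le16q$ directly from the definition by looking only at degrees at most 2. It replaces both the computation of the components of $P$ and the degree-by-degree comparison. That description now follows, for all $N$, from the isomorphism and formula (4) below.

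The proof of Theorem 1 uses no octonions, no structure theory of alternative or Jordan algebras, and no result of [BL], [E] or [S]. Section 6, which it does not need, proves Elduque's coordinatization theorem without multiplication tables and recovers his identification of $\mathrm{bj}$.

Three ideas are borrowed. Identity (2) and its use in the Jacobi identity come from [E, §2], and Lemma 2 condenses that computation into one formula. Lemma 3 is the classical coinduction argument [GS, Bl], written out in our case. Controlling a prolongation by the centralizer of $[\mathfrak m,\mathfrak m]$ is the idea behind Tanaka's finiteness criterion in characteristic zero [T].

## 2. One identity in $\mathfrak{psl}_3$

**Lemma 1.** *For all $x,y\in\mathfrak s$,*
$$[[x,y],y]=(y,y)x-(x,y)y.\tag{2}$$
*Consequently:*

(a) *$\mathfrak s$ is simple, and if $(y,y)\ne0$ then the centralizer of $y$ is $ky$.*

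(b) *A linear map $T:\mathfrak s\to\mathfrak s$ with $[Tx,x]=0$ for all $x$ is a scalar.*

*Proof.* By Cayley–Hamilton, a traceless $3\times3$ matrix satisfies $y^3\equiv\frac12\operatorname{tr}(y^2)y$ modulo scalar matrices. Linearizing gives
$$xy^2+yxy+y^2x\equiv\tfrac12\operatorname{tr}(y^2)x+\operatorname{tr}(xy)y .$$
Since $-2=1$ and $\frac12=-1$, this is (2).

(a) By (2), an ideal containing $x\neq0$ contains every $y$ with $(x,y)\ne0$, and these span $\mathfrak s$. The second claim is immediate from (2).

(b) By (a), $Te_i=\lambda_ie_i$ for some $\lambda_i\in k$, and $[e_i,e_j]\ne0$ for $i\ne j$. Taking $x=e_i+e_j$ gives $\lambda_i=\lambda_j$. ∎

Identity (2) determines the form, so our normalization agrees with that of [E, (2.1)].

## 3. The model

In this section, general identities are written for even elements, and the usual parity signs are understood. Formally one passes to Grassmann envelopes, which is legitimate because the identities are multilinear. The symbol $\sum_\circlearrowleft$ denotes a cyclic sum.

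A *datum* consists of a supercommutative, not necessarily associative, superalgebra $A$, a Lie superalgebra $\mathfrak d$ acting on $A$ by derivations, and an even, super skew-symmetric, $\mathfrak d$-equivariant bilinear map $A\times A\to\mathfrak d$, $(a,b)\mapsto d_{a,b}$.

**Lemma 2.** *Given a datum, the bracket (1) makes $(\mathfrak s\otimes A)\oplus\mathfrak d$ a Lie superalgebra provided that*

(i) $\sum_\circlearrowleft(a_1a_2)a_3=0$;

(ii) *$d_{a,b}$ acts on $A$ as $[l_a,l_b]$;*

(iii) $\sum_\circlearrowleft d_{a_1a_2,a_3}=0$.

*Proof.* The Jacobi identities with an argument in $\mathfrak d$ restate the definition of a datum. For the remaining one, put
$$R(x,y,w)=[[x,y],w]-(y,w)x+(w,x)y .$$
Clearly $R(x,x,w)=0$, and $R(x,y,y)=0$ by (2). So $R$ is alternating, as is $([x,y],w)$.

Let $X_i=x_i\otimes a_i$. Expand $[[X_1,X_2],X_3]$ by (1), express $[[x_1,x_2],x_3]$ through $R$, and sum cyclically:
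$$\begin{aligned}\sum_\circlearrowleft[[X_1,X_2],X_3]={}&R(x_1,x_2,x_3)\otimes\sum_\circlearrowleft(a_1a_2)a_3\\&+\sum_\circlearrowleft(x_1,x_2)\,x_3\otimes\bigl(d_{a_1,a_2}-[l_{a_1},l_{a_2}]\bigr)(a_3)\\&+([x_1,x_2],x_3)\sum_\circlearrowleft d_{a_1a_2,a_3}.\end{aligned}\tag{3}$$
The three lines vanish by (i), (ii) and (iii) respectively. ∎

### $\mathfrak g$ is a Lie superalgebra

We first check (i) for $B$. The sum is supersymmetric, so the order of the arguments does not matter. If at most one argument is odd, its three terms are equal and it vanishes. For the triples $(a,bu,cu)$ and $(au,bu,cu)$ it equals, respectively,
$$\{ab,c\}+a\{b,c\}-\{ac,b\}=3a\{b,c\}=0,\qquad \sum_\circlearrowleft(ab'-a'b)c\,u=0 .$$

With $F\circ G=FG+GF$, condition (i) reads $l_a\circ l_b=-l_{ab}$. Every associative algebra satisfies
$$\sum_\circlearrowleft[F\circ G,H]=0,\qquad [[F,G],H]=F\circ(G\circ H)-G\circ(F\circ H).$$
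Apply these to $l_a,l_b,l_c$. The first gives (iii). The second gives $[d_{a,b},l_c]=l_{d_{a,b}(c)}$, so $\mathfrak d$ consists of derivations. Hence $[d,d_{a,b}]=d_{d(a),b}+d_{a,d(b)}$ for $d\in\mathfrak d$. Thus $\mathfrak d$ is closed under the bracket and we have a datum. Condition (ii) holds by definition, so Lemma 2 applies.

### $\mathfrak g$ is a sum of sixteen copies of $\Gamma$

For $f\in\Gamma$, define operators on $B$ by
$$D_f(a+bu)=fa'+(fb)'u,\qquad \delta_f(a+bu)=fb .$$
Each determines $f$, because $D_f(t)=\delta_f(u)=f$. For $a,b,c\in\Gamma$ we have $d_{a,b}=0$ and
$$\begin{aligned}d_{a,bu}(c)&=0,& d_{a,bu}(cu)&=a\{b,c\}-\{b,ac\}=-a'bc,\\ d_{au,bu}(c)&=\{a,bc\}+\{b,ac\}=-abc',\quad& d_{au,bu}(cu)&=(a\{b,c\}+b\{a,c\})u=-(abc)'u.\end{aligned}$$
So $d_{a,bu}=-\delta_{a'b}$ and $d_{au,bu}=-D_{ab}$. Since $t'=1$, it follows that
$$\mathfrak g=D_\Gamma\oplus(\mathfrak s\otimes\Gamma u)\oplus(\mathfrak s\otimes\Gamma)\oplus\delta_\Gamma,\qquad \dim\mathfrak g=16q.\tag{4}$$

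We have $[D_1,D_f]=D_{f'}$ and $[D_1,\delta_f]=\delta_{f'}$. Thus $\operatorname{ad}D_1$ acts on each of the sixteen copies of $\Gamma$ by differentiation. Therefore
$$(\operatorname{ad}D_1)^q=0,\qquad \ker\operatorname{ad}D_1=kD_1\oplus(\mathfrak s\otimes u)\oplus(\mathfrak s\otimes1)\oplus k\delta_1.\tag{5}$$

Grade $B$ by $\deg t^{(r)}=2r$ and $\deg u=-1$, and give $\mathfrak s$ degree 0. This grades $\mathfrak g$, with $\deg D_f=\deg f-2$ and $\deg\delta_f=\deg f+1$. In particular,
$$\mathfrak g_{-2}=kD_1,\qquad\mathfrak g_{-1}=\mathfrak s\otimes u,\qquad\mathfrak g_0=(\mathfrak s\otimes1)\oplus kD_t .$$
From (1) we read off
$$\begin{aligned}[x\otimes u,y\otimes u]&=-(x,y)D_1,\quad&[x\otimes1,y\otimes u]&=[x,y]\otimes u,\\ [D_t,y\otimes u]&=y\otimes u,&[\delta_1,y\otimes u]&=y\otimes1.\end{aligned}\tag{6}$$
The first formula identifies the negative part of $\mathfrak g$ with $\mathfrak m$, via $z=D_1$ and $\bar x=x\otimes u$.

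## 4. The embedding

Call a graded Lie superalgebra $L=\mathfrak m\oplus L_0\oplus L_1\oplus\cdots$, whose parity is its degree modulo 2, *admissible* if $(\operatorname{ad}z)^q=0$ and the centralizer of $\mathfrak m_{-1}$ in $L$ is $kz$.

Both $\mathfrak k$ and $\mathfrak g$ are admissible. To see this, note that the centralizer of $\mathfrak m_{-1}$ is graded and is killed by $\operatorname{ad}z$. For $\mathfrak g$ the claim then follows from (5) and (6). For $\mathfrak k$ it follows from $[z,g]=2g'$ and $[\xi_i,g]=\xi_ig'-(e_i,e_i)\partial_ig$.

Since $\mathfrak m_{-1}$ lowers degrees, every nonzero $\mathfrak m$-submodule of $L$ contains a nonzero element killed by $\mathfrak m_{-1}$. Hence, for admissible $L$,
$$\text{an $\mathfrak m$-submodule of $L$ that does not contain $z$ is zero.}\tag{7}$$

**Lemma 3.** *Every admissible $L$ has a graded Lie superalgebra embedding $\iota:L\to\mathfrak k$ that is the identity on $\mathfrak m$.*

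*Proof.* Both $L$ and $\mathfrak k$ are graded modules over $U=U(\mathfrak m)/(z^q)$, where $U(\mathfrak m)$ is the enveloping algebra. The monomials $z^r\xi_{i_1}\cdots\xi_{i_s}$ with $r<q$ and $i_1<\dots<i_s$ span $U$. So $\dim U\le2^7q=\dim\mathfrak k$.

Let $\pi:L\to k$ take the coefficient of $z$ in degree $-2$, and define
$$\tau_L:L\to U^*,\qquad\tau_L(X)(w)=\pi(w\cdot X).$$
This map is $U$-linear for the action $(v\phi)(w)=\phi(wv)$, and it sends $L_i$ into $(U_{-2-i})^*$. Since $\tau_L(z)(1)=1$, it is injective by (7). In particular $\tau_{\mathfrak k}$ is bijective, by dimension.

Put $\iota=\tau_{\mathfrak k}^{-1}\tau_L$. This is an injective, degree-preserving map of $\mathfrak m$-modules. It is the identity on $\mathfrak m$, where $\tau_L$ and $\tau_{\mathfrak k}$ agree.

For homogeneous $X,Y\in L$, let $\Delta(X,Y)=\iota[X,Y]-[\iota X,\iota Y]$. For homogeneous $v\in\mathfrak m$, the Jacobi identity gives
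$$[v,\Delta(X,Y)]=\Delta([v,X],Y)+(-1)^{|v||X|}\Delta(X,[v,Y]).$$
So the values of $\Delta$ span an $\mathfrak m$-submodule of $\mathfrak k$. By $\mathfrak m$-linearity, $\Delta(X,Y)=0$ whenever $X$ or $Y$ lies in $\mathfrak m$. This submodule therefore lies in degrees $\ge0$, and it is zero by (7). ∎

## 5. The upper bound and the proof of Theorem 1

**Lemma 4.** *The space $K=\{X\in P:[z,X]=0\}$ has dimension at most 16. Hence $\dim P\le16q$.*

*Proof.* The space $K$ is graded and $[K_i,\mathfrak m_{-1}]\subseteq K_{i-1}$. By admissibility of $\mathfrak k$, an element of degree $\ge0$ is determined by its brackets with $\mathfrak m_{-1}$. For homogeneous $X\in K$ and $x\in\mathfrak s$,
$$[[X,\bar x],\bar x]=\tfrac12[X,[\bar x,\bar x]]=0.\tag{8}$$

*Negative degrees.* These contribute $1+7$ to $\dim K$.

*Degree 0.* An element acting on $\mathfrak m_{-1}$ as $\operatorname{ad}x+\lambda\,\mathrm{id}$ acts on $z$ as $2\lambda$. So $K_0$ acts through $\operatorname{ad}\mathfrak s$, and $\dim K_0\le7$.

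*Degree 1.* Let $X\in K_1$. Then $[X,\bar x]\in K_0$ acts as $\operatorname{ad}(Tx)$ for a unique linear map $T:\mathfrak s\to\mathfrak s$, and $T$ determines $X$. Equation (8) says $[Tx,x]=0$, so $T$ is a scalar by Lemma 1(b). Thus $\dim K_1\le1$. Moreover, a nonzero element of $K_1$ commutes with no nonzero $\bar x$.

*Higher degrees.* Let $X\in K_2$. By (8), the element $[X,\bar x]\in K_1$ commutes with $\bar x$, so it is zero. This holds for all $x$, so $X=0$. By induction, $K_i=0$ for all $i\ge2$.

Altogether $\dim K\le1+7+7+1=16$. The operator $\operatorname{ad}z$ on $P$ has kernel $K$, and its $q$-th power is zero. It therefore has at most 16 Jordan blocks, each of size at most $q$. ∎

**Proof of Theorem 1.** Let $\iota:\mathfrak g\to\mathfrak k$ be the embedding of Lemma 3. By (6), $\iota(\mathfrak g_0)\subseteq P_0$. Induction on the degree gives $\iota(\mathfrak g)\subseteq P$. By (4) and Lemma 4,
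$$16q=\dim\mathfrak g\le\dim P\le16q .$$
So $\iota$ is a graded isomorphism of $\mathfrak g$ onto $\mathrm{Bj}(1;N|7)$.

A nonzero ideal of $\mathfrak g$ contains $z$ by (7). It then contains $[z,\mathfrak s\otimes t]=\mathfrak s\otimes1$, hence $[\mathfrak s\otimes1,\mathfrak s\otimes B]=\mathfrak s\otimes B$, and hence every $[e_1\otimes a,e_1\otimes b]=(e_1,e_1)d_{a,b}$. So $\mathfrak g$ is simple.

In a commutative algebra of characteristic 3, the associator satisfies
$$(a,b,c)+(a,c,b)=(ab)c+(ac)b-2a(bc)=\sum_\circlearrowleft(ab)c .$$
So (i) is equivalent to the right alternative law and, by commutativity, to alternativity. The same holds with parity signs, and thus $B$ is alternative.

Finally, $l_u$ sends $a\mapsto au\mapsto a'$ for $a\in\Gamma$, so it is nilpotent with kernel $ku$. A nonzero ideal of $B$ therefore contains $u$, and hence $u(tu)=1$. So $B$ is simple. ∎

## 6. Complements

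### 6.1. The coordinatization theorem

In this subsection, $\mathfrak s$ is the trace-zero part of an arbitrary Cayley algebra over $k$, and $(x,y)$ is the polar form of the norm. This form is nondegenerate and invariant under commutators. The commutator is a Lie bracket, because its Jacobian in an alternative algebra is six times the associator.

From $xy+yx=-(x,y)1$ we get $y^2=(y,y)1$ and $yxy=-(y,y)x-(x,y)y$. These give (2). The proofs of Lemma 1(a), (b) and Lemma 2 therefore apply unchanged. As in [E], Lie superalgebras are defined by the multilinear identities.

**Theorem 2** ([E, Theorems 2.13 and 3.1]). *Let $\mathfrak s$ act by even derivations on a Lie superalgebra $L$, so that $L$ is a direct sum of adjoint and trivial modules. Then $L\cong(\mathfrak s\otimes A)\oplus\mathfrak d$ with bracket (1), for a datum satisfying (i)–(iii). In particular, $A$ is commutative and alternative in the super sense. Conversely, every such datum gives such an $L$.*

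Condition (iii) is imposed in the proof in [E], though it is not repeated in the statement there.

*Proof.* The converse is Lemma 2, with $\mathfrak s$ acting on the first tensor factor and trivially on $\mathfrak d$.

For the direct statement, we first find the invariant maps. An equivariant map $T:\mathfrak s\to\mathfrak s$ satisfies $[x,Tx]=T[x,x]=0$, so it is a scalar. Hence every invariant bilinear form is a multiple of $(\,,\,)$.

We claim that every equivariant bilinear map $\beta:\mathfrak s\times\mathfrak s\to\mathfrak s$ is a multiple of the bracket. For this we may extend scalars to an algebraic closure and take the $e_i$ orthonormal. Let $x,y$ be any orthonormal pair and put $w=[x,y]$. By (2),
$$[w,x]=-y,\qquad[w,y]=x,\qquad(w,w)=-1 .$$
Since $\beta(x,x)$ commutes with $x$, it equals $\lambda x$ for some $\lambda$. Applying $\operatorname{ad}w$ gives $\beta(x,y)+\beta(y,x)=\lambda y$. By symmetry this vector also lies in $kx$, so it vanishes and $\lambda=0$. Likewise $\beta(y,y)=0$. Then $[w,\beta(x,y)]=\beta(x,x)-\beta(y,y)=0$, so $\beta(x,y)\in k[x,y]$.

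Thus $\beta(e_i,e_i)=0$, and $\beta(e_i,e_j)=\lambda_{ij}[e_i,e_j]$ with $\lambda_{ij}=\lambda_{ji}$ for $i\neq j$. For distinct $i,j,l$, take $x=e_i$ and $y=(e_j+e_l)/\sqrt2$. The vectors $[e_i,e_j]$ and $[e_i,e_l]$ are independent by Lemma 1(a), so $\lambda_{ij}=\lambda_{il}$. This proves the claim.

Now write $L=(\mathfrak s\otimes A)\oplus\mathfrak d$, where $\mathfrak d$ is the subalgebra of invariants. By the above, the bracket has the form (1). Skew-symmetry and the Jacobi identities involving $\mathfrak d$ say that we have a datum, and the right side of (3) must vanish.

Its $\mathfrak d$-component gives (iii). Taking $x_1=x_2=e_1$ and $x_3=e_2$ gives (ii). Then (i) follows once we know that $R\ne0$. If $R$ were zero, every $\operatorname{ad}[x,y]$ would have rank at most 2. But $[[e_1,e_2],e_2]$ is a nonzero multiple of $e_1$, and $\operatorname{ad}e_1$ has rank 6. ∎

### 6.2. The superalgebra $\mathrm{bj}$

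Return to $\mathfrak s=\mathfrak{psl}_3$ and identify $P$ with $\mathfrak g$. In [BL], $\mathrm{bj}=\bigoplus\mathfrak h_i$ is defined by $\mathfrak h_i=P_i$ for $i\le0$, by taking for $\mathfrak h_1$ the 7-dimensional submodule $\mathfrak s\otimes tu$ of $P_1$, and by
$$\mathfrak h_i=\{X\in P_i:[X,\mathfrak m_{-1}]\subseteq\mathfrak h_{i-1}\}\qquad(i\ge2).$$
By (1),
$$\begin{aligned}[x\otimes t+\lambda D_{t^{(2)}},\,y\otimes u]&=([x,y]+\lambda y)\otimes tu-(x,y)\delta_1,\\ [x\otimes t^{(2)}u+\lambda\delta_t,\,y\otimes u]&=(\lambda y-[x,y])\otimes t-(x,y)D_{t^{(2)}}.\end{aligned}$$
The first line gives $\mathfrak h_2=kD_{t^{(2)}}$. The second gives $\mathfrak h_3=0$, since $\operatorname{ad}x=\lambda\,\mathrm{id}$ forces $\lambda=0$ and $x=0$. Hence
$$\mathrm{bj}=(\mathfrak s\otimes A)\oplus d_{A,A},\qquad A=\operatorname{span}\{1,u,tu\}.$$
Here $A$ is Shestakov's superalgebra $B(1,2)$, so this is the identification in [E, §4].

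### 6.3. The choice of degree-zero part

Bouarroudj and Leites start from $\mathfrak g(2)\oplus k$, where $\mathfrak g(2)$ acts on $\mathfrak s$ by skew derivations, and then pass to its subalgebra $P_0$. The larger choice gives the same positive components.

Indeed, in the larger prolongation, an element $X$ of degree 1 commuting with $z$ defines a map $(x,y)\mapsto[[X,\bar x],\bar y]$. It is skew-symmetric by (8) and is a derivation of $\mathfrak s$ in each argument. For a perfect centerless Lie algebra in characteristic $\ne2$, every such map is $\gamma([x,y])$ with $\gamma$ in the centroid [BZ]. Here $\gamma$ is a scalar by Lemma 1(b).

So in degree 1, $\operatorname{ad}z$ has kernel of dimension at most 1 and image in $\mathfrak m_{-1}$. The degree-1 component thus has dimension at most 8 and equals $P_1$. The higher components agree by the recursion.

## References

[BKLS] S. Bouarroudj, A. Krutov, D. Leites, I. Shchepochkina, *Non-degenerate invariant (super)symmetric bilinear forms on simple Lie (super)algebras*, arXiv:1806.05505.

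[BL] S. Bouarroudj, D. Leites, *Simple Lie superalgebras and nonintegrable distributions in characteristic $p$*, J. Math. Sci. 141 (2007), 1390–1398; arXiv:math/0606682.

[Bl] R. J. Blattner, *Induced and produced representations of Lie algebras*, Trans. Amer. Math. Soc. 144 (1969), 457–474.

[BZ] M. Brešar, K. Zhao, *Biderivations and commuting linear maps on Lie algebras*, J. Lie Theory 28 (2018), 885–900; arXiv:1801.01109.

[E] A. Elduque, *The Tits construction and some simple Lie superalgebras in characteristic 3*, J. Lie Theory 18 (2008), 601–615; arXiv:math/0703784. Numbering follows the arXiv version.

[GS] V. Guillemin, S. Sternberg, *An algebraic model of transitive differential geometry*, Bull. Amer. Math. Soc. 70 (1964), 16–47.

[S] I. P. Shestakov, *Prime alternative superalgebras of arbitrary characteristic*, Algebra i Logika 36 (1997), 675–716.

[T] N. Tanaka, *On differential systems, graded Lie algebras and pseudo-groups*, J. Math. Kyoto Univ. 10 (1970), 1–82.
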